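\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Non-discreteness of viscosity limits]{Non-discreteness of viscosity limits for spectra of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For compactly supported \(V\), the eigenvalues of
\[
    -\Delta+V(x)-i\varepsilon|x|^2 \qquad\text{on }\R^n
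\]
near the positive real axis converge to scattering resonances as \(\varepsilon\to0\). We prove that, for \(n=1\) and \(V(x)=\sin x/x\), they have uncountably many limit points in every neighborhood of \(1/4\). This settles a problem of Zworski \cite{Z}, with the potential that he suggested. We also show, in every dimension, that the limit points fill an entire sector for a generic Schwartz potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The discreteness problem}
Let \(V\in L^\infty(\R^n)\) be real-valued and tend to \(0\) at infinity. For \(\ep\ge0\), consider the operators
\[
    H_\ep:=-\Delta-i\ep|x|^2,
    \qquad
    P_\ep:=H_\ep+V
    \qquad\text{on }L^2(\R^n),
\]
defined by their quadratic forms. If \(\ep>0\), then \(P_\ep\) has compact resolvent, and its eigenvalues lie in \(\{\im z\le0\}\). Their limit set is
\[
    \Lambda=\Lambda(V):=\bigcap_{\ep_0>0}\ \overline{\bigcup_{0<\ep<\ep_0}\Spec P_\ep}.
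\]
The eigenvalues of \(H_\ep\) are \(e^{-i\pi/4}\sqrt\ep\,(n+2k)\), \(k=0,1,\dots\); see \cite{D,Z}. They fill a ray in the limit even though there is no potential. One therefore studies \(\Lambda\) in the sector
\[
    \Sigma:=\{z\ne0:\ -\pi/4<\arg z<\pi\}.
\]
The following problem was raised in \cite[Example 4]{Z}.

\begin{openproblem}\label{op}
Is there a potential \(V\) for which \(\Lambda(V)\) is not discrete in \(\Sigma\)? Is \(V(x)=\sin x/x\) on \(\R\) such a potential?
\end{openproblem}

{\bf Motivation:} The term \(-i\ep|x|^2\) is a {\it complex absorbing potential}. It is used in computational chemistry to find resonances, that is, poles of the continuation of \((P_0-z)^{-1}\) through the positive real axis; see \cite{RM}. After a Fourier transform it becomes a viscosity term. The set \(\Lambda(V)\) makes sense even when the resolvent has no continuation. If it were always discrete in \(\Sigma\), vanishing viscosity would define resonances for all decaying potentials.

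\medskip

{\bf Positive results:} The eigenvalues of \(P_\ep\) converge to resonances, locally uniformly and with multiplicities, in the following cases.
\begin{itemize}
    \item \(V\) has compact support. Convergence then holds in all of \(\Sigma\) \cite[Theorem 1]{Z}.
    \item \(|V(x)|\le Ce^{-2\gamma|x|}\) with \(\gamma>0\). Convergence then holds for \(z=\lambda^2\) with \(\re\lambda>0\), \(\arg\lambda>-\pi/8\), and \(\im\lambda>-\gamma\) \cite{X1}.
    \item \(n=1\) and \(V\) is of Wigner--von Neumann type. Convergence then holds in a complex neighborhood of the positive energies other than a discrete set of thresholds \cite{KN}.
\end{itemize}

\noindent We refer to \cite{X2} for black box perturbations and to \cite{GZ} for operators of order zero. The closest work to ours is that of Kameoka and Nakamura \cite{KN}. It covers \(\sin x/x\), but gives no information on a full neighborhood of the threshold \(1/4\). To our knowledge, no decaying potential with a non-discrete limit set in \(\Sigma\) was known.

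\medskip

We answer both questions in Open Problem~\ref{op} affirmatively.

\subsection{Settings and the main results}
Recall that a Borel subset of \(\C\) is {\it polar} if it has zero logarithmic capacity. Countable sets are polar.

\begin{theorem}\label{thm:main}
Let \(n=1\) and \(V(x)=\sin x/x\). Then \(\Lambda(V)\cap B(1/4,r)\) is not polar for any \(r>0\). In particular, it is uncountable.
\end{theorem}

The proof shows that a small limit set forces an analytic continuation. This is a general phenomenon, which we now state for short-range potentials. Fix
\[
    p:=2n+1,
\]
and, for \(\im z>0\), set
\begin{equation}\label{eq:g}
    g_\ep(z)=g_\ep^V(z):=\tr\left[(P_\ep-z)^{-p}-(H_\ep-z)^{-p}\right].
\end{equation}
The limit \(g:=\lim_{\ep\to0}g_\ep\) exists for all potentials considered below; see Lemma~\ref{lem:rate}. We call an energy \(E>0\) {\it regular} if it is the center of a disc with the following two properties. The eigenvalues of \(P_\ep\) in the disc converge, with multiplicities, to finitely many points \(\mu_1,\dots,\mu_k\), where \(k\ge0\). Moreover,
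\[
    g(z)-\sum_{l=1}^k(\mu_l-z)^{-p}
\]
extends holomorphically to the disc.

\begin{theorem}\label{thm:dichotomy}
Let \(n\ge1\) and \(E>0\). Assume that
\begin{equation}\label{eq:short}
    |V(x)|\le C\jx^{-n-\beta}\qquad\text{for some }\beta>0.
\end{equation}
\begin{enumerate}
    \item[(i)] If \(\Lambda\) is polar in a neighborhood of \(E\), then \(E\) is regular.
    \item[(ii)] If \(V=O(\jx^{-N})\) for every \(N\) and \(E\) is not regular, then \(E\) belongs to a noncompact connected component of \(\Lambda\cap\Sigma\).
\end{enumerate}
\end{theorem}

Under \eqref{eq:short}, we have \(g=g_0\), which depends only on the self-adjoint operator \(P_0\). Thus \(\Lambda\) is uncountable near every positive energy through which \(g_0\) has no meromorphic continuation.

Our last result describes the typical limit set. For \(\gamma\ge0\), let \(\mathcal S_\gamma\) be the Fr\'echet space of real functions \(V\) such that \(e^{2\gamma\jx}V\) is a Schwartz function. Set
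\[
    \Sigma_\gamma:=\{\lambda^2:\ -\pi/8<\arg\lambda<0,\ \im\lambda<-\gamma\}.
\]
Then \(\mathcal S_0\) is the real Schwartz space, and \(\Sigma_0=\{-\pi/4<\arg z<0\}\).

\begin{theorem}\label{thm:generic}
Let \(n\ge1\) and \(\gamma\ge0\). The following hold for all \(V\) in a dense \(G_\delta\) subset of \(\mathcal S_\gamma\).
\begin{enumerate}
    \item[(i)] \(\Lambda(V)\supset\Sigma_\gamma\).
    \item[(ii)] If \(n=1\), then for every relatively closed set \(F\subset\Sigma_\gamma\), possibly empty, there is a sequence \(\ep_j\to0\) such that \(\Spec P_{\ep_j}\to F\) in \(\Sigma_\gamma\).
\end{enumerate}
\end{theorem}

The convergence in (ii) means that every point of \(F\) is a limit of eigenvalues of \(P_{\ep_j}\), and that every compact subset of \(\Sigma_\gamma\setminus F\) is free of them for large \(j\). In particular, the full family of spectra has no limit.

The region \(\Sigma_\gamma\) begins exactly where the convergence theorem of \cite{X1} ends. Hence the condition \(\im\lambda>-\gamma\) in that theorem is sharp.

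\subsection*{Notations}
We write \(\C_+=\{\im z>0\}\) and \(\jx=(1+|x|^2)^{1/2}\). The open disc with center \(z\) and radius \(r\) is \(B(z,r)\). The Schatten norms are \(\|\cdot\|_q\), and \(\|\cdot\|\) is the \(L^2\)-norm or the operator norm. Eigenvalues are repeated according to algebraic multiplicity.

For \(n=1\) and compactly supported \(V\), the Jost solutions \(f_\pm(x,\lambda)\) solve \(-f''+Vf=\lambda^2f\) and equal \(e^{\pm i\lambda x}\) near \(\pm\infty\). Their Wronskian is \(W(\lambda)=f_-f_+'-f_-'f_+\).

\subsection*{Organization of the paper}
Section~\ref{sec:traces} contains the estimates on \(g_\ep\). In Section~\ref{sec:continuation}, we carry the convergence of \(g_\ep\) across the real axis and obtain Theorem~\ref{thm:dichotomy}. Theorems~\ref{thm:main} and~\ref{thm:generic} are proved in Sections~\ref{sec:main} and~\ref{sec:generic}.

\section{Traces of resolvent powers}\label{sec:traces}

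We start with resolvent bounds that are uniform in \(\ep\).

\begin{lemma}\label{lem:resolvent}
Fix a compact set \(K\subset\C_+\) and \(M>0\). Consider the resolvents \(R=(H_\ep+V-z)^{-1}\) with \(\ep\in[0,1]\), \(z\in K\), and \(V\) real with \(|V|\le M\). The following bounds are uniform over this family.
\begin{enumerate}
    \item[(i)] If \(\ep>0\), then \(\sqrt\ep\,\||x|R\|\le C\) and \(\|R\|_p^p\le C\ep^{-n/2}\).
    \item[(ii)] Let \(R_1,\dots,R_m\) be any members of the family, with \(m\ge p\). Let \(|w_j(x)|\le\jx^{s_j}\), where \(s_1+\dots+s_{m-1}<-n\). Then
    \[
        \|R_1w_1R_2\cdots w_{m-1}R_m\|_1\le C,
    \]
    where \(C\) also depends on \(m\) and the \(s_j\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(w>0\) be bounded and Lipschitz, with \(|\nabla w|\le\tau w\). Set \(u=Rf\) and \(v=wu\). Testing the equation for \(u\) with \(w^2u\) gives
\[
    \|\nabla v\|^2-i\ep\||x|v\|^2+\langle(V-z)v,v\rangle=\langle wf,v\rangle+\mathcal E,
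\]
where \(|\mathcal E|\le2\tau\|\nabla v\|\|v\|+\tau^2\|v\|^2\). We subtract a large multiple of the imaginary part from the real part. If \(\tau\) is small in terms of \(K\) and \(M\), the error is absorbed, and
\begin{equation}\label{eq:energy}
    \|\nabla v\|^2+\ep\||x|v\|^2+\|v\|^2\le C\|wf\|^2.
\end{equation}

Taking \(w=1\) gives the first bound in (i), and also \(\|(1-\Delta+\ep|x|^2)^{1/2}R\|\le C\). As \(p>2n\),
\[
    \|R\|_p^p\le C\sum_{k_1,\dots,k_n\ge0}\bigl(1+\sqrt\ep\,(n+2k_1+\dots+2k_n)\bigr)^{-p/2}\le C\ep^{-n/2}.
\]

Next, fix \(t\in\R\) and take \(w=\min\{(A^2+|x|^2)^{t/2},N\}\) with \(A\) large. Letting \(N\to\infty\) in \eqref{eq:energy}, we find that \(\jx^tR\jx^{-t}:L^2\to H^1\) is uniformly bounded. In particular, \(R\) preserves the dense subspace \(\mathcal D=\bigcap_N\jx^{-N}L^2\), on which the product in (ii) is initially defined.

Put \(s=-\sum_j s_j>n\). By inserting powers of \(\jx\), we write that product as a product of \(m\) operators
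\[
    b_j\,\jx^{-s/m}\bigl(\jx^{t_j}R_j\jx^{-t_j}\bigr),
    \qquad |b_j(x)|\le1.
\]
The functions \(\jx^{-s/m}\) and \(\langle\xi\rangle^{-1}\) belong to \(L^m(\R^n)\). Hence \(\|\jx^{-s/m}(1-\Delta)^{-1/2}\|_m\) is finite by \cite[Theorem 4.1]{S}. H\"older's inequality for Schatten norms gives (ii).
\end{proof}

Let \(\ep\in(0,1]\). By Lemma~\ref{lem:resolvent}(i), Lidskii's theorem, and Weyl's inequality (see \cite{S}),
\begin{equation}\label{eq:Lidskii}
    g_\ep(z)=\sum_{\mu\in\Spec P_\ep}(\mu-z)^{-p}-\sum_{\mu\in\Spec H_\ep}(\mu-z)^{-p},
\end{equation}
and \(\sum_\mu|\mu-i|^{-p}\le C\ep^{-n/2}\) for both spectra. Formula \eqref{eq:Lidskii} extends \(g_\ep\) meromorphically to \(\Sigma\), with poles at the eigenvalues of \(P_\ep\).

If \(K\subset\Sigma\setminus\Lambda\) is compact and \(\ep\) is small, both spectra stay at a fixed distance from \(K\). Then \(|\mu-z|\ge c|\mu-i|\) for \(z\in K\), and so
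\begin{equation}\label{eq:poly}
    \sup_K|g_\ep|\le C_K\,\ep^{-n/2}.
\end{equation}
This bound is polynomial in \(1/\ep\), although the resolvents themselves may be exponentially large on \(K\). We will play it against a polynomial rate of convergence in \(\C_+\).

Fix a smooth nonincreasing function \(\chi\) with \(\chi=1\) on \([0,1]\) and \(\chi=0\) on \([2,\infty)\). For \(L\ge10\), set \(V_L(x):=\chi(|x|/L)V(x)\).

\begin{lemma}\label{lem:rate}
Assume either \eqref{eq:short}, or \(n=1\) and \(V(x)=\sin x/x\). There are a holomorphic function \(g\) on \(\C_+\) and \(\alpha>0\) such that, for every compact \(K\subset\C_+\),
\begin{equation}\label{eq:rate}
    \sup_K|g_\ep-g|\le C_K\,\ep^\alpha,
    \qquad
    \lim_{L\to\infty}\sup_K|g_0^{V_L}-g|=0.
\end{equation}
If \(V=O(\jx^{-N})\) for every \(N\), then there are functions \(c_k\) such that, for every \(N\),
\begin{equation}\label{eq:expansion}
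    g_\ep(z)=\sum_{k=0}^{N-1}c_k(z)\ep^k+O(\ep^N)\qquad\text{uniformly on }K.
\end{equation}
\end{lemma}

\begin{proof}
Write \(R_\ep^V=(H_\ep+V-z)^{-1}\) for \(z\in K\). We use the identities
\begin{align}
    (R_\ep^V)^p-(R_\ep^{\widetilde V})^p&=-\sum_{k=1}^p(R_\ep^V)^k(V-\widetilde V)(R_\ep^{\widetilde V})^{p+1-k},\label{eq:id1}\\
    R_\ep^V&=R_0^V+i\ep R_\ep^V|x|^2R_0^V\qquad\text{on }\mathcal D.\label{eq:id2}
\end{align}

\medskip
\noindent\textbf{Step 1: Rapidly decaying potentials.}
Take \(\widetilde V=0\) in \eqref{eq:id1}, and expand each resolvent by iterating \eqref{eq:id2} \(N\) times. If \(V\) decays faster than every power, Lemma~\ref{lem:resolvent}(ii) applies to each resulting product. This proves \eqref{eq:expansion}.

For the truncated potentials, we have \(|V_L|\le CL^{n+3}\jx^{-n-3}\). Replacing the resolvents in \eqref{eq:id1} one at a time by means of \eqref{eq:id2}, we get
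\begin{equation}\label{eq:truncated}
    |g_\ep^{V_L}-g_0^{V_L}|\le C\ep L^{n+3}.
\end{equation}

\medskip
\noindent\textbf{Step 2: The tail of the potential.}
We claim that, for some \(b>0\) independent of \(K\),
\begin{equation}\label{eq:tail}
    |g_\ep^V-g_\ep^{V_L}|\le CL^{-b}\qquad\text{for }0<\ep\le1.
\end{equation}
Let \(U=V-V_L\). Under \eqref{eq:short}, we have \(|U|\le CL^{-\beta/2}\jx^{-n-\beta/2}\). The claim then follows from \eqref{eq:id1} and Lemma~\ref{lem:resolvent}(ii), and it also holds for \(\ep=0\).

Now let \(V(x)=\sin x/x\), so that \(p=3\). Since \(\sin(x+\pi)=-\sin x\),
\[
    |U(x)|\le CL^{-1/2}\jx^{-1/2},
    \qquad
    |U(x)+U(x+\pi)|\le CL^{-1/2}\jx^{-3/2}.
\]
Put \(R=(H_\ep-z)^{-1}\). In \eqref{eq:id1} with \(\widetilde V=V_L\), substitute \(R_\ep^V=R-R_\ep^VVR\), and likewise for \(V_L\). Every term containing a factor \(V\) or \(V_L\) in addition to \(U\) has trace \(O(L^{-1/2})\), by Lemma~\ref{lem:resolvent}(ii). Therefore
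\[
    g_\ep^V-g_\ep^{V_L}=-3\tr[UR^4]+O(L^{-1/2}).
\]
Let \(\widetilde R=(-\partial_x^2-i\ep(x-\pi)^2-z)^{-1}\). Conjugating by a translation, we have
\[
    2\tr[UR^4]=\tr\bigl[R^3\,(U+U(\cdot+\pi))\,R\bigr]+\tr\bigl[U(R^4-\widetilde R^4)\bigr].
\]
The first term is \(O(L^{-1/2})\) by Lemma~\ref{lem:resolvent}(ii). For the second, note that \(\widetilde R-R=i\ep\widetilde R(\pi^2-2\pi x)R\). By Lemma~\ref{lem:resolvent}(i),
\[
    \|R^4-\widetilde R^4\|_1\le4\|R\|_3^3\,\|R-\widetilde R\|\le C\ep^{-1/2}\ep^{1/2}=C.
\]
This proves \eqref{eq:tail} with \(b=1/2\).

\medskip
\noindent\textbf{Step 3: Conclusion.}
Letting \(\ep\to0\) in \eqref{eq:truncated} and \eqref{eq:tail} gives \(|g_0^{V_L}-g_0^{V_{L'}}|\le CL^{-b}\) for \(L'\ge L\). Thus \(g_0^{V_L}\) has a locally uniform limit \(g\), and
\[
    |g_\ep^V-g|\le C(L^{-b}+\ep L^{n+3}).
\]
The choice \(L=10\,\ep^{-1/(n+3+b)}\) gives \eqref{eq:rate} with \(\alpha=b/(n+3+b)\).
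\end{proof}

\section{A continuation lemma}\label{sec:continuation}

The results of this section are in the spirit of Jentzsch's theorem on the zeros of partial sums of a power series. As in the classical theory of overconvergence of Ostrowski and Walsh, the tool is the two-constants theorem. We refer to \cite{R} for the potential theory.

We first record what convergence on a contour implies.

\begin{lemma}\label{lem:contour}
Let \(\Gamma\subset\Sigma\setminus\Lambda\) be a piecewise smooth Jordan curve with interior \(\Omega\). Assume that \(g_\ep\) converges uniformly on \(\Gamma\) as \(\ep\to0\). Then the eigenvalues of \(P_\ep\) in \(\Omega\) converge, with multiplicities, to finitely many points \(\mu_1,\dots,\mu_k\in\Omega\). Away from these points,
\[
    g_\ep(z)\to\sum_{l=1}^k(\mu_l-z)^{-p}+h(z)\qquad\text{in }\Omega,
\]
where \(h\) is holomorphic in \(\Omega\).
\end{lemma}

\begin{proof}
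We have \(\Omega\subset\Sigma\), because \(\Sigma\) is simply connected. For small \(\ep\) and every polynomial \(\varphi\), \eqref{eq:Lidskii} gives
\[
    \frac1{2\pi i}\int_\Gamma\varphi g_\ep\,dz=\frac{(-1)^p}{(p-1)!}\sum_{\mu\in\Omega\cap\Spec P_\ep}\varphi^{(p-1)}(\mu).
\]
Hence the number of eigenvalues in \(\Omega\) is eventually constant, and all their power sums converge. By Newton's identities, the eigenvalues converge. Finally, \(g_\ep\) minus its principal parts in \(\Omega\) is the Cauchy integral of \(g_\ep|_\Gamma\), so it converges to a holomorphic function.
\end{proof}

\begin{lemma}[Continuation across a polar limit set]\label{lem:continuation}
Let \(V\) be as in Lemma~\ref{lem:rate}, and let \(E>0\). If \(\Lambda\) is polar in a neighborhood of \(E\), then \(E\) is regular.
\end{lemma}

\begin{proof}
Choose \(r_0>0\) such that \(\overline{B(E,2r_0)}\subset\Sigma\) and \(\Lambda_0:=\Lambda\cap\overline{B(E,2r_0)}\) is polar.

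\medskip
\noindent\textbf{Step 1: Two barriers.}
By Evans' theorem \cite[Section 5.5]{R}, there is a probability measure \(\nu\) on \(\Lambda_0\) such that
\[
    q(z):=\int\log\frac{4r_0}{|z-\zeta|}\,d\nu(\zeta)
\]
equals \(+\infty\) on \(\Lambda_0\). If \(\Lambda_0=\emptyset\), we take \(q=0\). The function \(q\) is harmonic off \(\Lambda_0\), and it is continuous from \(\overline{B(E,2r_0)}\) to \([0,\infty]\).

For \(0<r<r_0/3\), consider the half-disc
\[
    Q:=\{z:\ |z-E-2ir|<r_0,\ \im z<2r\}.
\]
Let \(\omega\) be the harmonic measure of its circular arc. The circle \(\Gamma=\partial B(E,r)\) lies in \(Q\), within distance \(3r\) of the center \(E+2ir\). Hence \(\sup_\Gamma\omega\to0\) as \(r\to0\). A polar set has zero length, so \(\Gamma\cap\Lambda_0=\emptyset\) for almost every \(r\). We can therefore fix first \(r\) and then \(\tau>0\) such that
\begin{equation}\label{eq:barrier}
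    (n+\alpha)(\omega+\tau q)\le\frac\alpha4\qquad\text{on }\Gamma.
\end{equation}

\medskip
\noindent\textbf{Step 2: Convergence on \(\Gamma\).}
Let \(f=g_\ep-g_{\ep'}\), where \(\ep/2\le\ep'\le\ep\) and \(\ep\) is small. The diameter of \(Q\) is a compact segment in \(\C_+\), so \(|f|\le\ep^{\alpha/2}\) there by \eqref{eq:rate}. The set \(\overline Q\cap\{\tau q\le1\}\) is a compact subset of \(\Sigma\setminus\Lambda\), so \(f\) is holomorphic near it and \(|f|\le\ep^{-n}\) on it by \eqref{eq:poly}. It follows that
\[
    \frac{\log|f|}{\log(1/\ep)}\le-\frac\alpha2+(n+\alpha)(\omega+\tau q)
\]
at the boundary of the open set \(Q\cap\{\tau q<1\}\). The left side is subharmonic and the right side is harmonic in this set, which contains \(\Gamma\). The maximum principle and \eqref{eq:barrier} give
\[
    \sup_\Gamma|g_\ep-g_{\ep'}|\le\ep^{\alpha/4}.
\]
Summing over dyadic ranges of \(\ep\), we see that \(g_\ep\) converges uniformly on \(\Gamma\). Lemma~\ref{lem:contour} finishes the proof.
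\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Part (i) is contained in Lemma~\ref{lem:continuation}. For (ii), let \(G\) be the component of \(\Sigma\setminus\Lambda\) containing \(\C_+\). We first show, by Richardson extrapolation, that \(g_\ep\) converges locally uniformly in \(G\).

Given a compact set \(K\subset G\), choose a connected open set \(G'\Subset G\) containing \(K\) and a closed disc \(K_0\subset\C_+\). By the two-constants theorem, there is \(\theta\in(0,1)\) such that
\[
    \sup_K|f|\le\Bigl(\sup_{K_0}|f|\Bigr)^{\theta}\Bigl(\sup_{G'}|f|\Bigr)^{1-\theta}
\]
for all bounded holomorphic \(f\) on \(G'\). For a family \((y_\ep)\), write \(Sy_\ep=y_{\ep/2}\), and set
\[
    f_\ep:=\prod_{k=0}^{N-1}(S-2^{-k})\,g_\ep.
\]
The factor \(S-2^{-k}\) annihilates \(\ep^k\). Thus \(f_\ep=O(\ep^N)\) on \(K_0\) by \eqref{eq:expansion}, while \(f_\ep=O(\ep^{-n/2})\) on \(G'\) by \eqref{eq:poly}. For \(N\) large, \(f_\ep=O(\ep^{1/2})\) on \(K\).

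Suppose that \(0<c\le1/2\), that \(y_\ep\) is bounded for \(\ep_0/2\le\ep\le\ep_0\), and that \(y_{\ep/2}-cy_\ep=O(\ep^{1/2})\) for \(\ep\le\ep_0\). Since \(c<2^{-1/2}\), iteration gives \(y_\ep=O(\ep^{1/2})\). We use this to remove the factors with \(k\ge1\), and obtain
\[
    \sup_K|g_{\ep/2}-g_\ep|\le C\ep^{1/2}.
\]
Hence, for each \(\ep\), the sequence \(g_{2^{-j}\ep}\) converges locally uniformly in \(G\) as \(j\to\infty\). Its limit equals \(g\) on \(\C_+\), so it does not depend on \(\ep\). On \(K\), the function \(g_\ep\) is within \(C\ep^{1/2}\) of this limit. This proves the convergence.

Now suppose that \(E\) is not regular. Then \(E\in\Lambda\) by (i). Assume that its component in \(\Lambda\cap\Sigma\) is compact. A compact component of a locally compact Hausdorff space has a compact open neighborhood. Covering such a neighborhood by small squares, we obtain a polygonal Jordan curve \(\Gamma\subset\Sigma\setminus\Lambda\) surrounding \(E\). As \(E\) is real, \(\Gamma\) meets \(\C_+\), and so \(\Gamma\subset G\). By Lemma~\ref{lem:contour}, \(E\) is regular, which is a contradiction.
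\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section, \(n=1\), \(p=3\), and \(V(x)=\sin x/x\). For \(z\in\C_+\), let \(\lambda=\sqrt z\) lie in the first quadrant. Set
\[
    D_L(z):=\frac{W_L(\lambda)}{2i\lambda},
\]
where \(W_L\) is the Wronskian of the Jost solutions for \(V_L\). By the Jost--Pais formula \cite[Chapter 5]{S}, \(D_L(z)=\det(I+V_L(H_0-z)^{-1})\). Hence
\[
    \tr\bigl[(H_0+V_L-z)^{-1}-(H_0-z)^{-1}\bigr]=-(\log D_L)'(z).
\]
Differentiating twice, we get
\begin{equation}\label{eq:JostPais}
    g_0^{V_L}=-\tfrac12(\log D_L)'''.
\end{equation}

Threshold singularities for Wigner--von Neumann potentials were studied in \cite{HKS}. We need a lower bound that is uniform in the truncation, and we prove it directly.

\begin{lemma}\label{lem:Jost}
There are \(c,c_0,\delta_0>0\) such that, for \(0<\delta\le\delta_0\) and \(L\ge c_0/\delta\),
\[
    c\sqrt{\log(1/\delta)}\le|D_L(\tfrac14+i\delta)|\le C_\delta,
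\]
where \(C_\delta\) does not depend on \(L\).
\end{lemma}

\begin{proof}
For a solution of \(-u''+Vu=\lambda^2u\), set
\[
    a:=\frac12\Bigl(u+\frac i\lambda u'\Bigr),
    \qquad
    b:=\frac12\Bigl(u-\frac i\lambda u'\Bigr).
\]
Then
\begin{equation}\label{eq:ab}
    a'=-i\lambda a+\frac{iV}{2\lambda}(a+b),
    \qquad
    b'=i\lambda b-\frac{iV}{2\lambda}(a+b),
\end{equation}
and the same holds with \(V_L\) in place of \(V\). Let \(T_z(x,y)\) be the transfer matrix for \(V\) at energy \(z\), which maps \((u,u')(y)\) to \((u,u')(x)\). Its determinant is \(1\).

\medskip
\noindent\textbf{Step 1: Growth of solutions near the threshold.}
First let \(\lambda=1/2\). By \eqref{eq:ab}, the vector \(Y=(e^{ix/2}a,e^{-ix/2}b)\) satisfies
\[
    Y'=\frac1x\bigl(M+N'(x)\bigr)Y,
    \qquad
    M=-\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
for a smooth periodic matrix \(N\). We use the averaging substitution \(Y=(I+N/x)\widetilde Y\) of Harris and Lutz \cite{HL}. For large \(x\), it gives
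\[
    \widetilde Y'=\bigl(M/x+O(x^{-2})\bigr)\widetilde Y.
\]
For \(x\ge y\), we have \(\|(x/y)^M\|=(x/y)^{1/2}\). By Duhamel's formula and Gronwall's inequality, the propagator for \(\widetilde Y\) differs from \((x/y)^M\) by at most \(Cy^{-1}(x/y)^{1/2}\) when \(y\) is large. Consequently, for \(0\le y\le x\),
\[
    \|T_{1/4}(x,y)\|\le C\jx^{1/2}\langle y\rangle^{-1/2},
    \qquad
    \|T_{1/4}(x,0)\|\ge c\jx^{1/2}.
\]
From now on, \(z=1/4+i\delta\). A second application of Duhamel's formula and Gronwall's inequality gives
\[
    \|T_z(x,0)-T_{1/4}(x,0)\|\le C\jx^{1/2}(e^{C\delta x}-1).
\]
Hence, for a small fixed \(c_0>0\),
\begin{equation}\label{eq:transfer}
    c\jx^{1/2}\le\|T_z(x,0)\|\le C\jx^{1/2}
    \qquad\text{for }0\le x\le X:=c_0/\delta.
\end{equation}

Let \(L\ge X\), so that \(V_L=V\) on \([0,X]\). Let \(u_1,u_2\) be the solutions for \(V_L\) with Cauchy data \((1,0)\) and \((0,1)\) at \(0\). Since \(\|T_z^{-1}\|=\|T_z\|\), \eqref{eq:transfer} implies that, on \([0,X]\),
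\[
    \sum_{j=1}^2|(u_j,u_j')|^2\ge c\jx,
    \qquad
    |(u_j,u_j')|^2\ge c\jx^{-1}\quad\text{for }j=1,2.
\]
Moreover, \(\int_x^{x+1}|u_j|^2\ge c|(u_j,u_j')(x)|^2\), because \(|u_j''|\le C|u_j|\). Thus one of the integrals \(I_j:=\int_0^X|u_j|^2\) is at least \(c\delta^{-2}\), and both are at least \(c\log(1/\delta)\). In particular,
\begin{equation}\label{eq:product}
    \delta^2I_1I_2\ge c\log(1/\delta).
\end{equation}

\medskip
\noindent\textbf{Step 2: A flux identity.}
Let \(u=u_j\), with components \(a=a_j\) and \(b=b_j\). Since \((\im\bar uu')'=-\delta|u|^2\),
\[
    \delta\int_0^x|u|^2=(\re\lambda)(|a|^2-|b|^2)-2(\im\lambda)\im(a\bar b).
\]
For small \(\delta\), we have \(1/2\le\re\lambda\le1\) and \(\delta/2\le\im\lambda\le\delta\). The left side is positive for \(x>0\), and so \(|b|^2<|a|^2+|a||b|\). It follows that \(a\ne0\) and that \(\rho:=b/a\) satisfies \(|\rho|\le2\) on \((0,\infty)\). The identity also gives
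\begin{equation}\label{eq:flux}
    \delta I_j\le C|a_j(X)|^2.
\end{equation}

\medskip
\noindent\textbf{Step 3: The region \(x\ge X\).}
By \eqref{eq:ab},
\[
    \rho'=2i\lambda\rho-\frac{iV_L}{2\lambda}(1+\rho)^2,
    \qquad
    \bigl(\log(e^{i\lambda x}a)\bigr)'=\frac{iV_L}{2\lambda}(1+\rho).
\]
As \(|V_L(x)|\le1/x\), the first equation gives
\[
    |\rho(x)|\le2e^{-\delta(x-X)}+9\int_X^xe^{-\delta(x-y)}\frac{dy}y,
    \qquad
    \int_X^\infty|V_L\rho|\,dx\le\frac{11}{\delta X}=\frac{11}{c_0}.
\]
Also, \(|\int_X^\infty V_L\,dx|\le2/X\), since \(\chi(x/L)/x\) is nonincreasing. The second equation now shows that \(F_j:=\lim_{x\to\infty}e^{i\lambda x}a_j(x)\) satisfies
\begin{equation}\label{eq:F}
    c|a_j(X)|\le|F_j|\le C|a_j(X)|,
\end{equation}
with constants independent of \(\delta\) and \(L\).

The Wronskians of \(f_+\) with \(u_1\) and \(u_2\) give \(f_+'(0)=2i\lambda F_1\) and \(f_+(0)=-2i\lambda F_2\). Since \(V_L\) is even, \(W_L=2f_+(0)f_+'(0)\). Therefore
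\[
    D_L=-4i\lambda F_1F_2.
\]
The lower bound follows from \eqref{eq:product}--\eqref{eq:F}. The upper bound follows from \eqref{eq:F}, because \(a_j(X)\) does not depend on \(L\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set \(\ell_L(\delta):=\log|D_L(1/4+i\delta)|\). By \eqref{eq:JostPais} and \eqref{eq:rate},
\[
    \ell_L'''(\delta)=\re\bigl(2i\,g_0^{V_L}(\tfrac14+i\delta)\bigr)\to\re\bigl(2i\,g(\tfrac14+i\delta)\bigr)
\]
locally uniformly on \((0,\delta_0]\) as \(L\to\infty\). Thus \(\ell_L\) converges up to quadratic polynomials. These polynomials are bounded, since \(\ell_L(\delta)\) is bounded in \(L\) for each \(\delta\) by Lemma~\ref{lem:Jost}. A subsequence of \(\ell_L\) therefore converges to a function \(\ell\) with
\begin{equation}\label{eq:ell}
    \ell'''(\delta)=\re\bigl(2i\,g(\tfrac14+i\delta)\bigr),
    \qquad
    \ell(\delta)\ge\tfrac12\log\log(1/\delta)-C.
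\end{equation}

Suppose that \(\Lambda\) is polar near \(1/4\). By Lemma~\ref{lem:continuation}, there is an integer \(k\ge0\) such that
\[
    g(z)=k(\tfrac14-z)^{-3}+O(1)\qquad\text{as }z\to\tfrac14.
\]
Then \(\ell'''(\delta)=2k\delta^{-3}+O(1)\), and so \(\ell(\delta)=k\log\delta+O(1)\). This is bounded from above as \(\delta\to0\), contradicting \eqref{eq:ell}.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

We add two very small bumps far from the origin. Outgoing waves grow exponentially, so the bumps have a large effect on resonances. This instability is known in physics; see, for example, \cite{CDMBC}. In one dimension, it allows us to remove all resonances from a compact set and to prescribe new ones.

\begin{lemma}\label{lem:bumps}
Let \(V_0\in C_c^\infty(\R^n)\) be real. Every neighborhood of \(V_0\) in \(\mathcal S_\gamma\) contains a potential \(V\in C_c^\infty(\R^n)\) with the following property.
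\begin{enumerate}
    \item[(i)] If \(n\ge2\), then \(V\) has a resonance in a prescribed open disc \(B\subset\Sigma_\gamma\).
    \item[(ii)] If \(n=1\), prescribe a finite set \(Z\subset\Sigma_\gamma\), a compact set \(K\subset\Sigma_\gamma\), and \(r>0\). Then the set \(\mathcal R\) of resonances of \(V\) in \(\Sigma_\gamma\) satisfies
    \begin{equation}\label{eq:close}
        Z\subset\mathcal R+B(0,r),
        \qquad
        \mathcal R\cap K\subset Z+B(0,r).
    \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we take
\[
    V(x)=V_0(x)+\eta\phi(x-Le_1)+\eta\phi(x+Le_1),
\]
where \(\phi\in C_c^\infty\) is real and even, and \(L\to\infty\). If \(\eta=O(e^{-2\gamma'L})\) for some \(\gamma'>\gamma\), then \(V\to V_0\) in \(\mathcal S_\gamma\).

\medskip
\noindent\textbf{The case \(n\ge2\).}
Let \(G(\lambda)\) be the outgoing free resolvent. By the asymptotics of Hankel functions, its convolution kernel is
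\[
    c(\lambda)|x|^{-(n-1)/2}e^{i\lambda|x|}\bigl(1+O(|x|^{-1})\bigr),
    \qquad c(\lambda)\ne0,
\]
as \(|x|\to\infty\), locally uniformly for \(\re\lambda>0\). The number \(\lambda^2\) is a resonance exactly when \(I+VG(\lambda)\) is not invertible on \(L^2\) of a bounded set containing the support of \(V\).

Choose \(\lambda_0\) with \(\re\lambda_0>0\) such that \(\lambda_0^2\in B\) is not a resonance of \(V_0\). Put \(\sigma=-\im\lambda_0>\gamma\). Choose \(\phi\) with \(\Phi:=\int\phi(x)e^{2i\lambda_0x_1}dx\ne0\). Let \(L\to\infty\) through multiples of \(\pi/\re\lambda_0\), and set
\[
    \eta=(2L)^{(n-1)/2}e^{-2\sigma L},
    \qquad
    \lambda=\lambda_0+\tau/L,
\]
with \(\tau\) in a compact subset of \(\C\).

We write \(I+VG(\lambda)\) as a \(3\times3\) block operator, indexed by \(0,+,-\) according to the three terms of \(V\), with both bumps translated back to the origin. The \((0,0)\) block converges to an invertible operator, and the other diagonal blocks converge to \(I\). The \((0,\pm)\) blocks are \(O(L^{-(n-1)/2}e^{\sigma L})\), and the \((\pm,0)\) blocks are \(O(e^{-\sigma L})\). After rescaling the \(0\)-component by \(L^{(n-1)/4}e^{-\sigma L}\), these four blocks are \(O(L^{-(n-1)/4})\). The \((\pm,\mp)\) blocks converge to the rank-one operators with kernels
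\[
    c(\lambda_0)e^{2i\tau}\phi(x)e^{\pm i\lambda_0(x_1-y_1)}.
\]
Thus the rescaled operators \(A_L(\tau)\) converge in norm, locally uniformly in \(\tau\). Their limit \(A(\tau)\) fails to be invertible exactly when \(c(\lambda_0)^2\Phi^2e^{4i\tau}=1\).

Take a small closed disc around a root \(\tau_0\) of this equation. The inverses \(A_L(\tau)^{-1}\) are uniformly bounded on its boundary for large \(L\). If they existed in the whole disc along a subsequence, the maximum principle would bound them at \(\tau_0\), and \(A(\tau_0)\) would be invertible. Hence \(V\) has a resonance \(\lambda_0^2+O(1/L)\) for all large \(L\).

\medskip
\noindent\textbf{The case \(n=1\).}
The resonances are now the squares of the zeros of \(W\). Choose \(\gamma'>\gamma\) and an open set
\[
    \Omega\Subset\{-\pi/8<\arg\lambda<0,\ \im\lambda<-\gamma'\}
\]
containing the principal square roots of the points of \(K\cup Z\). Let \(\phi_0\ge0\) be an even bump, so narrow that \(\Phi_0(\lambda)=\int\phi_0e^{2i\lambda x}dx\) has no zeros in \(\overline\Omega\). Set
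\[
    \phi=\prod_{z\in Z}(\partial_x^2+4z)(\partial_x^2+4\bar z)\,\phi_0,
    \qquad
    \eta=e^{-2\gamma'L}.
\]
Then \(\phi\) is real and even. The function
\[
    \Phi(\lambda):=\int\phi e^{2i\lambda x}dx=\Phi_0(\lambda)\prod_{z\in Z}16(z-\lambda^2)(\bar z-\lambda^2)
\]
vanishes at \(\lambda\in\Omega\) exactly when \(\lambda^2\in Z\).

Between the support of \(V_0\) and the right bump, the Volterra equation for \(f_+\) gives
\[
    f_+(x,\lambda)=(1+O(\eta))e^{i\lambda x}+\kappa\,(\Phi(\lambda)+O(\eta))e^{-i\lambda x},
    \qquad
    \kappa:=\frac{\eta e^{2i\lambda L}}{2i\lambda}.
\]
The errors are independent of \(x\) and uniform for \(\lambda\in\overline\Omega\). By the choice of \(\gamma'\), we have \(|\kappa|\to\infty\) uniformly on \(\overline\Omega\). The reflected formula holds for \(f_-\). Denote by \(f_\pm^0\) and \(W^0\) the Jost solutions and the Wronskian for \(V_0\). Then \(\kappa^{-1}f_\pm(\cdot,\lambda)\to\Phi(\lambda)f_\pm^0(\cdot,-\lambda)\) in \(C^1_{\rm loc}(\R)\), and
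\[
    \kappa^{-2}W(\lambda)\to\Phi(\lambda)^2\,W^0(-\lambda)\qquad\text{uniformly on }\overline\Omega.
\]
The last factor does not vanish: otherwise the nonreal number \(\lambda^2\) would be an eigenvalue of the self-adjoint operator \(H_0+V_0\). Hurwitz's theorem gives \eqref{eq:close} for large \(L\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The space \(C_c^\infty\) is dense in \(\mathcal S_\gamma\). For fixed \(\ep>0\), the eigenvalues of \(P_\ep\) in compact sets depend continuously on \(V\in L^\infty\).

Let \(n\ge2\). For a disc \(B\subset\Sigma_\gamma\) with rational center and radius and for \(m\ge1\), let \(\mathcal O(B,m)\) be the set of \(V\in\mathcal S_\gamma\) such that \(P_\ep\) has an eigenvalue in \(B\) for some \(\ep\in(0,1/m)\). This set is open. It is dense by Lemma~\ref{lem:bumps}(i) and the convergence theorem for compactly supported potentials \cite[Theorem 1]{Z}. By Baire's theorem, the intersection of these sets is a dense \(G_\delta\), and its elements satisfy (i).

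Let \(n=1\). Choose compact sets \(K_m\subset\Sigma_\gamma\) whose interiors increase to \(\Sigma_\gamma\). For a finite set \(Z\subset\Sigma_\gamma\) of rational points, let \(\mathcal O(Z,m)\) be the set of \(V\in\mathcal S_\gamma\) such that, for some \(\ep\in(0,1/m)\),
\[
    Z\subset\Spec P_\ep+B(0,1/m),
    \qquad
    K_m\cap\Spec P_\ep\subset Z+B(0,1/m).
\]
These sets are open, and they are dense by Lemma~\ref{lem:bumps}(ii) and \cite[Theorem 1]{Z}. Let \(V\) belong to all of them. Given \(F\), choose finite rational sets \(Z_m\subset\Sigma_\gamma\) with
\[
    F\cap K_m\subset Z_m+B(0,1/m),
    \qquad
    Z_m\subset F+B(0,1/m).
\]
The values \(\ep_m\) provided by \(V\in\mathcal O(Z_m,m)\) satisfy \(\Spec P_{\ep_m}\to F\) in \(\Sigma_\gamma\). This proves (ii), and (i) is the case \(F=\Sigma_\gamma\).
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not identify the shape of \(\Lambda\) near \(1/4\), and it does not say whether the spectra converge there along the full family. One may ask whether, for \(\sin x/x\), they converge to finitely many arcs issuing from the threshold. By Theorem~\ref{thm:generic}, a description of this kind cannot follow from smoothness and polynomial decay alone.
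\end{remark}

\end{document}
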